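\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=25mm]{geometry}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\Hsc}{\mathbf H_{\mathrm{sc}}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cent}{\mathrm C}
\newcommand{\NN}{\mathrm N}
\newcommand{\Z}{\mathrm Z}
\newcommand{\inv}{^{-1}}
\newcommand{\spa}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
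\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\title{On semisimple elements, automorphisms\\ and component groups in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bH$ be a simple algebraic group of any type, isogeny type and characteristic, and let $E$ be its group of graph and field automorphisms. We prove that the centralizer in $\bH\rtimes E$ of a semisimple element $s$ splits over $\Cent^\circ_\bH(s)$, and we give the analogue for outer quasi-semisimple elements. This extends a theorem of Cabanes and Sp\"ath on adjoint groups of type $\mathsf D$. For reductive groups we find the optimal conditions on the orders of the automorphisms involved. In particular, the fixed points of automorphisms of order $m$ and outer order $d$ always split over their identity component if and only if $d$ is squarefree and prime to $m/d$.
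\end{abstract}

\section*{Introduction}

Lusztig's Jordan decomposition describes the characters of a finite group of Lie type through the centralizers of semisimple elements $s$ in a dual group $\bH$. To follow an automorphism through this description one must know how it acts on $\Cent_\bH(s)$, and the main difficulty is that this group can be disconnected. Cabanes and Sp\"ath \cite[Theorem A]{CS} dealt with adjoint groups of type $\mathsf D$ in odd characteristic. They obtained a decomposition
$$\Cent_\bH(s)=\Cent_\bH^\circ(s)\rtimes\check A$$
compatible with Frobenius endomorphisms and with a graph automorphism of order $2$, and they raised the question of the other types.

Since then, Digne and Michel \cite{DM} have shown that a complement $\check A$ exists in every connected reductive group. They also proved that $\Cent_\bH(s)^F$ splits over $\Cent^\circ_\bH(s)^F$ when $F$ is a Steinberg endomorphism stabilizing $\Cent_\bH(s)$. Li \cite[Theorem D]{Li} constructed complements by means of loop groups and studied when they preserve a pinning. These theorems concern elements of $\bH$ itself, and they do not include the compatibility with automorphisms obtained in \cite{CS}.

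We prove this compatibility for every simple algebraic group, in a stronger form. A single complement takes care of all graph and field automorphisms at once, triality and the exceptional graph automorphisms included, over any algebraically closed field. Moreover $s$ may be an outer element (Theorem~\ref{ThA}). The same statement is false for reductive groups. Theorems~\ref{ThB} and~\ref{ThC} give the exact conditions on the orders of the automorphisms under which splitting holds in all reductive groups.

The constructions in \cite{CS,DM,Li} lift Weyl group elements to the normalizer of a torus containing $s$. Apart from three special cases, we place the complement $\check A$ in a fixed torus and let $s$ come from Steinberg's cross-section \cite{St1}. The cross-section meets each regular class only once, and this uniqueness forces the equivariance.

\section{Notations and main theorems}

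Let $\FF$ be an algebraically closed field of characteristic $p\geq0$. We identify algebraic groups with their groups of $\FF$-points. Let $\bH$ be connected reductive, with a pinning given by a maximal torus $\bT$, a basis $\Delta$ of the roots, and root homomorphisms $x_{\pm\alpha}$ for $\alpha\in\Delta$. Put $n_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)\in\NN_\bH(\bT)$. The pinning defines a split structure over the prime field, hence an action of $\Aut(\FF)$ on $\bH$. Let $\Gamma$ be a finite group of algebraic automorphisms preserving the pinning. We set
$$E=\Gamma\times\Aut(\FF),\qquad \bH E=\bH\rtimes E .$$

Let $\Hsc$ be the simply connected covering of the derived group and let $\bR=\Z(\bH)^\circ$. The natural map
$$\pi\colon\bH_0:=\Hsc\times\bR\to\bH$$
is $E$-equivariant and we extend it to $\bH_0E$. We write $Z$ for its finite kernel and $\bT_0=\pi\inv(\bT)$.

When $\bH$ is simple we may assume $\bH=\bH_0/Z$, since a bijective morphism affects neither centralizers nor their identity components. We then call $E$ \emph{full} if $\Gamma$ consists of all pinned automorphisms of $\bH_0$ stabilizing $Z$ and if, in types $\mathsf B_2,\mathsf F_4$ with $p=2$ and $\mathsf G_2$ with $p=3$, the exceptional graph automorphism has been adjoined to $E$. For adjoint $\bH$ and full $E$, the group $\bH E$ is the automorphism group of the abstract group $\bH$ \cite[Theorem 30]{St3}.

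An element of $\bH\Gamma$ is \emph{quasi-semisimple} if it normalizes a Borel subgroup of $\bH$ and a maximal torus in it. Inside $\bH$ this just means semisimple.

\begin{theo}\label{ThA}
Let $\bH$ be simple and $E$ full. For every quasi-semisimple $s\in\bH\Gamma$ there is a subgroup $\check B$ such that, with $\check A=\check B\cap\bH$,
$$\Cent_{\bH E}(s)=\big(\Cent^\circ_\bH(s)\spa s\big)\rtimes\check B
\qquad\text{and}\qquad
\Cent_\bH(s)=\Cent^\circ_\bH(s)\rtimes\check A .$$
In particular $\Cent_{\bH E}(s)=\Cent^\circ_\bH(s)\rtimes\check B$ for every semisimple $s\in\bH$.
\end{theo}

The factor $\spa s$ cannot be omitted for outer elements (Remark~\ref{outer}). The statement of \cite[Theorem A]{CS}, now in all types, is deduced in Corollary~\ref{frob}.

\begin{theo}\label{ThB}
\textup{(a)} Let $\bH$ be connected reductive and $E=\Gamma\times\Aut(\FF)$. Assume that $|\Gamma|$ is odd or $p=2$. Then for every semisimple $s\in\bH$ there is a subgroup $\check B$ with $\Cent_{\bH E}(s)=\Cent^\circ_\bH(s)\rtimes\check B$.

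\textup{(b)} If $p\neq2$, every finite group of even order occurs as $\Gamma$ for some $\bH$ containing a semisimple element $s$ such that $\Cent_{\bH\Gamma}(s)$ does not split over $\Cent^\circ_\bH(s)$.
\end{theo}

The \emph{outer order} of an algebraic automorphism is its order modulo inner automorphisms.

\begin{theo}\label{ThC}
Let $d\mid m$ be positive integers with $p\nmid m$. The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] For every connected reductive $\bH$ and every algebraic automorphism $\sigma$ of $\bH$ of order $m$ and outer order $d$, the group $\bH^\sigma$ splits over $(\bH^\sigma)^\circ$.
\item[\textup{(ii)}] The same holds for every semisimple $\bH$.
\item[\textup{(iii)}] $d$ is squarefree and prime to $m/d$.
\end{itemize}
\end{theo}

The case $d=1$ is due to Digne and Michel. The case $m=2$ is classical, see \cite[Proposition 1]{KR} for adjoint complex groups.

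We use two theorems of Steinberg throughout \cite[7.5, 8.2]{St2}. A semisimple automorphism of a connected reductive group is quasi-semisimple. The fixed points of a quasi-semisimple automorphism of a simply connected semisimple group form a connected reductive group. So if $x\in\bH_0\gamma$ is quasi-semisimple, where $\gamma\in\Gamma$, and if $\gamma=1$ or $\bR=1$, then
\begin{equation}\label{conn}
\Cent^\circ_\bH(\pi(x))=\pi(\Cent_{\bH_0}(x)),
\end{equation}
the right-hand side being closed, connected and of finite index in $\Cent_\bH(\pi(x))$.

Let $\gamma\in\Gamma$ have order $d$. Since $\bT=(\bT^\gamma)^\circ[\bT,\gamma]$, a quasi-semisimple $s\in\bH\gamma$ is $\bH$-conjugate to some $t\gamma$ with $t\in(\bT^\gamma)^\circ$. Hence $s^d\in\Cent^\circ_\bH(s)$, and $s$ is semisimple if $p\nmid d$.

Finally, a field automorphism acts on the $n$-torsion of $\bT_0$ as a power map, for each $n$. It therefore stabilizes all finite subgroups of $\bT_0$ and commutes with all homomorphisms between them.

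\section{Transversals and lifting of component groups}

A \emph{transversal} of $\bH_0\gamma$ is a set of representatives for the $\bH_0$-classes of quasi-semisimple elements of $\bH_0\gamma$. Most of our complements come from the following lemma.

\begin{lem}\label{crit}
Let $\gamma\in\Gamma$, with $\gamma=1$ or $\bR=1$, and let $E_1\leq\Cent_E(\gamma)$. Suppose given an $E_1$-stable transversal $\cS$ of $\bH_0\gamma$, an $E_1$-stable group $D$ with $Z\leq D\leq\bT_0$, and a surjective $E_1$-equivariant homomorphism $\delta\colon D\to Z$, such that
$$\delta\inv([Z,\gamma])=Z\qquad\text{and}\qquad t\cS t\inv=\delta(t)\cS\quad\text{for all }t\in D.$$
Then $\Cent_{\bH E_1}(s)$ splits over $\Cent_\bH^\circ(s)$ for every quasi-semisimple $s\in\bH\gamma$.
\end{lem}

\begin{proof}
The group $D\rtimes E_1$ acts on $\cS$ by $(te)*x=\delta(t)\inv t\,e(x)\,t\inv$. After conjugation we have $s=\pi(x)$ with $x\in\cS$. Let $\check B$ be the image under $\pi$ of the stabilizer of $x$ for this action. It centralizes $s$.

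Suppose that $\pi(g)e$ centralizes $s$, with $g\in\bH_0$ and $e\in E_1$. Then $g\,e(x)g\inv=\delta(t)x$ for some $t\in D$, whence
$$(te)*x=(tg\inv)\,x\,(tg\inv)\inv .$$
This element of $\cS$ is conjugate to $x$, so it equals $x$. Thus $\pi(t)e\in\check B$, and $\pi(gt\inv)\in\Cent_\bH^\circ(s)$ by \eqref{conn}. This proves $\Cent_{\bH E_1}(s)=\Cent^\circ_\bH(s)\check B$.

Now let $t\in D$ satisfy $t*x=x$ and $\pi(t)\in\Cent^\circ_\bH(s)$. By \eqref{conn} we have $t\in z\Cent_{\bH_0}(x)$ with $z\in Z$. Then $\delta(t)x=txt\inv=z\gamma(z)\inv x$. So $\delta(t)\in[Z,\gamma]$ and $\pi(t)=1$.
\end{proof}

We now produce transversals. Assume $\bR=1$ and let $\gamma$ have order $d$ with $p\nmid d$. Let $\alpha_1,\dots,\alpha_r$ represent the $\gamma$-orbits on $\Delta$. For $a\in\FF^r$ put
$$y(a)=x_{\alpha_1}(a_1)n_{\alpha_1}\cdots x_{\alpha_r}(a_r)n_{\alpha_r}\,\gamma .$$
Let $\cS_\gamma$ be the set of semisimple parts of the $y(a)$. Let $c$ be the automorphism of $\bT_0$ induced by $y(0)$, and define
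$$\delta_\gamma\colon\bT_0\to\bT_0,\qquad t\mapsto t\,c(t)\inv .$$
Let $\omega_i$ be the sum of the fundamental weights belonging to the orbit of $\alpha_i$. We extend the simple module $V_i$ of highest weight $\omega_i$ to $\bH_0\spa\gamma$ so that $\gamma$ fixes the highest weight vectors, and we call $\chi_i$ its trace function on $\bH_0\gamma$.

Part (a) below is Steinberg's cross-section theorem \cite[\S7]{St1}, whose twisted form goes back to Mohrdieck \cite{Mo}. We recall the argument in order to cover all the characteristics we need. Compatibilities with the centre similar to (c) are used in the theory of multiplicative Hitchin fibrations, see \cite{Wa}.

\begin{prop}\label{section}
\textup{(a)} The $\chi_i$ separate the semisimple classes of $\bH_0\gamma$, and $\cS_\gamma$ is an $\Aut(\FF)$-stable transversal of $\bH_0\gamma$.

\textup{(b)} The map $\delta_\gamma$ is surjective with kernel $\Z(\bH_0)^\gamma$.

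\textup{(c)} If $\delta_\gamma(t)\in\Z(\bH_0)$, then $t\cS_\gamma t\inv=\delta_\gamma(t)\cS_\gamma$.
\end{prop}

\begin{proof}
(a) Let $X$ be the character group of $\bT_0$ and $W$ the Weyl group. The torus $\bT_0/[\bT_0,\gamma]$ has character group $X^\gamma=\bigoplus_i\ZZ\omega_i$. The function $t\mapsto\chi_i(t\gamma)$ is $\omega_i$ plus a linear combination of lower weights in $X^\gamma$. It is $W^\gamma$-invariant, because the Tits lifts of the elements of $W^\gamma$ commute with $\gamma$. Each $W^\gamma$-orbit on $X^\gamma$ contains exactly one dominant weight. Induction on the dominance order therefore shows that these $r$ functions generate $\FF[X^\gamma]^{W^\gamma}$. So they separate the $W^\gamma$-orbits on $\bT_0/[\bT_0,\gamma]$. As every semisimple class meets $\bT_0\gamma$, the $\chi_i$ separate these classes.

The operator $x_{\alpha_j}(a_j)n_{\alpha_j}$ sends the $\mu$-weight space of $V_i$ into the sum of the weight spaces for $\mu+\ZZ\alpha_j$. Put $m_j=\langle\mu,\alpha_j^\vee\rangle$. The component of this operator going back to weight $\mu$ is zero if $m_j<0$, and is $a_j^{m_j}$ times a constant map otherwise. The $\alpha_j$ are linearly independent modulo $(1-\gamma)X$. Hence only the dominant $\gamma$-fixed weights $\mu=\sum m_j\omega_j$ contribute to $\chi_i(y(a))$, each by a constant multiple of $\prod a_j^{m_j}$. For $\mu=\omega_i$ the constant is non-zero, as one sees in the natural module of $\SL_2$. So $\chi_i(y(a))$ is a non-zero multiple of $a_i$ plus a polynomial in those $a_j$ for which $\omega_j$ has smaller height than $\omega_i$.

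It follows that $a\mapsto(\chi_i(y(a)))_i$ is a bijection of $\FF^r$. Traces only depend on semisimple parts, so $\cS_\gamma$ is a transversal. It is stable since $\phi(y(a))=y(\phi(a))$ for $\phi\in\Aut(\FF)$.

(b) We have $c(t)=\gamma(t)\prod_i\alpha_i^\vee(b_i)\inv$, where $b_i$ is the value of $\alpha_i$ on the conjugate of $\gamma(t)$ by $n_{\alpha_{i+1}}\cdots n_{\alpha_r}$. Thus $\omega_i(\delta_\gamma(t))=b_i$. If $\delta_\gamma(t)=1$, all $b_i$ are $1$. Then $\gamma(t)=t$, and $\alpha_i(t)=1$ by descending induction on $i$, so $t\in\Z(\bH_0)^\gamma$. The converse is clear, and an endomorphism of a torus with finite kernel is surjective.

(c) Moving $t\inv$ to the left gives $t\,y(a)t\inv=\delta_\gamma(t)y(a')$, where $a\mapsto a'$ rescales the coordinates. Since $p\nmid d$, unipotent parts lie in $\bH_0$, and taking semisimple parts commutes with multiplication by $\Z(\bH_0)$.
\end{proof}

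When $\bH_0$ is simple and $\gamma=1$, we always divide $\Delta$ into two sets of pairwise non-adjacent nodes and list one set before the other. Factors of $y(a)$ from the same set commute. Outside type $\mathsf A_{2k}$ the pinned automorphisms fix a node and so preserve both sets. They therefore stabilize $\cS_1$ and commute with $\delta_1$.

We need coordinates in two types. In $\SL_n$ the element $c$ is an $n$-cycle, and we index the diagonal entries by $\ZZ/n\ZZ$ so that $c(t)_j=t_{j-1}$. For $\xi^{2n}=1$ we set
\begin{equation}\label{typeA}
t(\xi)=(\xi^{2j+1-n})_{j}\in\bT_0,\qquad\text{so that}\quad\delta_1(t(\xi))=\xi^2 .
\end{equation}
In type $\mathsf D_l$ we use the standard coordinates $t_1,\dots,t_l$ on the torus of $\SO_{2l}$. Then $c$ is a negative cycle on the first $l-1$ of them, and
\begin{equation}\label{typeD}
c^{l-1}\text{ inverts }t_1,\dots,t_{l-1},\qquad c\text{ inverts }t_l .
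\end{equation}

The cases where $\cS_1$ may fail to be $E$-stable are covered by the method of Cabanes and Sp\"ath \cite[\S2]{CS}.

\begin{lem}\label{weyl}
Assume that $p=2$, or that $\bH$ is simple of type $\mathsf A_{2k}$, or that $\bH$ is simple of type $\mathsf G_2$ with $p=3$. Then $\Cent_{\bH E}(s)$ splits over $\Cent^\circ_\bH(s)$ for every semisimple $s\in\bH$. For simple $\bH$ this holds with $E$ full.
\end{lem}

\begin{proof}
It is enough to find a complement $V$ to $\bT$ in $\NN_\bH(\bT)E$. Indeed, we may take $s\in\bT$. Let $M$ be the stabilizer in $\Cent_{\bH E}(s)$ of $\bT$ and of a Borel subgroup of $\Cent_\bH^\circ(s)$ containing $\bT$. Then $\Cent_{\bH E}(s)=\Cent^\circ_\bH(s)M$ and $M\cap\Cent^\circ_\bH(s)=\bT$. So $\check B=M\cap V$ is a complement.

If $p=2$, the $n_\alpha$ are involutions satisfying the braid relations, and $E$ permutes them. Take $V=\spa{n_\alpha\mid\alpha\in\Delta}E$.

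Let $\bH_0=\SL_n$ with $n$ odd. The graph automorphism is $\gamma(g)=J\,{}^tg\inv J\inv$, where $J$ is antidiagonal with alternating signs and determinant $1$. As $n$ is odd, $J$ is symmetric and $J^2=1$. So $\theta=J\gamma$ is an involution acting as inverse transpose. It commutes with the group $\check W$ of matrices $\det(P)P$, where $P$ runs over the permutation matrices. Take for $V$ the image of $\check W\times\spa\theta\times\Aut(\FF)$.

In the last case let $N$ and $T$ be the groups of $\FF_3$-points of $\NN_\bH(\bT)$ and $\bT$. Then $T\cong(\ZZ/2\ZZ)^2$ and $N/T$ is dihedral of order $12$. For a Sylow $3$-subgroup $P$ of $N$ we have $\Cent_T(P)=1$ and $TP\lhd NE$. The Frattini argument gives $NE=T\rtimes\NN_{NE}(P)$, and we take $V=\NN_{NE}(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
\emph{Inner elements.} Let $s\in\bH$. We may exclude the cases of Lemma~\ref{weyl}. Then $\cS_1$ is $E$-stable and $\delta_1$ is $E$-equivariant. By Lemma~\ref{crit} and Proposition~\ref{section}, we only need a $\Gamma$-stable group $D$ between $Z$ and $\delta_1\inv(Z)$ such that $\delta_1$ induces an isomorphism $D/Z\to Z$. For $Z=1$ take $D=1$. For $Z=\Z(\bH_0)$ take $D=\delta_1\inv(Z)$. Two cases remain.

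Let $\bH_0=\SL_n$ with $n$ even, and view $Z$ in $\FF^\times$. Put $M=Z$ if $|Z|$ is odd, and $M=\{\xi\mid\xi^2\in Z\}$ otherwise. Let $D=Z\,t(M)$. By \eqref{typeA} and the equality $t(-1)=-1$, the map $\delta_1$ sends $D$ onto $Z$ with kernel $Z$. The graph automorphism inverts the diagonal entries and permutes them. This permutation commutes with $c$, so it is a translation $j\mapsto j+b$. Hence $t(\xi)$ is sent to $\xi^{-2b}t(\xi)\inv$, and $D$ is $\Gamma$-stable.

Let $\bH$ have type $\mathsf D_l$ with $|Z|=2$. As $\delta_1\inv(Z)/Z=\bT^c$, it suffices to see that $\bT^c$ has exponent $2$ and is centralized by $\Gamma$. If $\bH=\SO_{2l}$, then \eqref{typeD} shows that elements of $\bT^c$ have coordinates $\pm1$, while the graph automorphism only inverts $t_l$. Up to triality this includes all cases with $l=4$. Otherwise $\bH$ is a half-spin group, $l\geq6$ is even and $\Gamma=1$. Then $c^{l-1}$ inverts $\bT$, which gives the claim.

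\emph{Outer elements.} Let $s\in\bH\gamma$ with $\gamma$ of order $d\in\{2,3\}$, and put $E_1=\Aut(\FF)$. Since $\Cent_E(\gamma)=\spa\gamma\times E_1$ and $s^d\in\Cent^\circ_\bH(s)$, we have
$$\Cent_{\bH E}(s)=\spa s\,\Cent_{\bH E_1}(s),\qquad \Cent^\circ_\bH(s)\spa s\cap\bH E_1=\Cent^\circ_\bH(s).$$
So any complement to $\Cent^\circ_\bH(s)$ in $\Cent_{\bH E_1}(s)$ will do as $\check B$, and we apply Lemma~\ref{crit} again. The group $\Z(\bH_0)^\gamma$ has order at most $2$ if $d=2$ and is trivial if $d=3$. In particular it is trivial if $p=d$.

If $Z\neq[Z,\gamma]$, then $Z^\gamma\neq 1$ and so $p\neq d$. Take $\cS_\gamma$, $\delta_\gamma$ and $D=\delta_\gamma\inv(Z)$. By Proposition~\ref{section}(b) we have $|D/Z|\leq2$. So the surjection $D/Z\to Z/[Z,\gamma]$ is bijective, as required.

If $Z=[Z,\gamma]$, take $D=Z$ and $\delta(z)=z\gamma(z)\inv$. Any $E_1$-stable transversal now satisfies the hypotheses, and for $p\neq d$ we have $\cS_\gamma$. Let $p=d$ and $\bK=\bH_0^\gamma$. This group is simple and split over $\FF_p$, with maximal torus $\bT_0^\gamma$. Its type is $\mathsf B$, $\mathsf C$ or $\mathsf F_4$ if $p=2$, and $\mathsf G_2$ if $p=3$ (see \cite[\S8]{St2}). Its simply connected covering is thus bijective, so Proposition~\ref{section} gives an $E_1$-stable set $\cS'$ of representatives for its semisimple classes. For $t\in\cS'$ the product $t\gamma$ is a Jordan decomposition. An element conjugating one such product to another must therefore lie in $\bK$. As the quasi-semisimple classes are those meeting $\bT_0^\gamma\gamma$, the set $\cS'\gamma$ is an $E_1$-stable transversal.
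\end{proof}

\begin{rem}\label{outer}
For outer $s$ the group $\Cent_{\bH E}(s)$ need not split over $\Cent_\bH^\circ(s)$. Let $\bH=\SL_3$ in odd characteristic, let $a\neq-1$ be a non-square in $\FF_q$, and let $F_q\in\Aut(\FF)$ be the $q$-th power map. Put $s=\diag(a,a\inv,1)\gamma$. Then $s^2=\diag(a,1,a\inv)$ is regular, so $\Cent_\bH(s)=\bT^\gamma=\{\diag(b,1,b\inv)\}$. The coset $\bT^\gamma s$ contains two involutions, given by $b^2a=1$, and every element of $\bT^\gamma F_q$ exchanges them. A complement would contain one of these involutions and an element of $\bT^\gamma F_q$ commuting with it.
\end{rem}

\section{Proof of Theorem B}

By Lemma~\ref{weyl} we may assume $p\neq2$ in this section. To glue simple factors along $Z$ we use the normalization $(\flat)$ below, which is taken from Digne and Michel \cite[\S1]{DM}; see also \cite{Li}. In types $\mathsf B_l$ and $\mathsf C_l$ with $l$ even, the map $\delta_1$ does not satisfy it. This is the obstruction that Li found for pinned splittings \cite[Theorems B and C]{Li}. We get around it by changing the transversal.

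\begin{lem}\label{BC}
Let $\bG$ be $\Symp_{2l}$ \textup($l\geq2$\textup) or $\Spin_{2l+1}$ \textup($l\geq3$\textup), with centre $\spa z$. There are an element $t$ of the maximal torus and an $\Aut(\FF)$-stable transversal $\cS$ of $\bG$ such that $t^2=z$ and $t\cS t\inv=z\cS$.
\end{lem}

\begin{proof}
Let $i^2=-1$. Take $t=\diag(i,\dots,i,-i,\dots,-i)$ in $\Symp_{2l}$, and $t=\alpha^\vee(i)$ for a short root $\alpha$ in $\Spin_{2l+1}$. The map $\iota(g)=ztgt\inv$ is an involution of the set $\bG$ commuting with $\Aut(\FF)$. We want a transversal stable under $\spa\iota\times\Aut(\FF)$. It suffices to show that the stabilizer of each semisimple class $\cC$ in this group fixes a point of $\cC$.

\emph{The case $z\cC\neq\cC$.} Choose $t'$ with $\delta_1(t')=z$. Both $t^2$ and $t'^2$ are central, so the image of $tt'^{-1}$ in the adjoint torus is $\mu(-1)$ for some cocharacter $\mu$ of that torus. Let $x_1$ be the point of $\cS_1$ in $\cC$. The point of $\cS_1$ in $z\cC$ is then $zt'x_1t'^{-1}$. The $\chi_j$ separate $\cC$ from $z\cC$, and $z$ acts on each $V_j$ by a sign. So for some $j$ we have $a:=\chi_j(\cC)=-\chi_j(z\cC)\neq0$.

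Let $x$ be the conjugate of $x_1$ by $\mu(a)$, and let $\phi\in\Aut(\FF)$. If $\phi(\cC)=\cC$, then $\phi$ fixes $a$ and $x_1$, hence $x$. If $\phi(\cC)=z\cC$, then $\phi(a)=-a$ and $\phi(x_1)=zt'x_1t'^{-1}$, hence $\phi(x)=\iota(x)$. So $x$ is the required point.

This argument also works with $1$ in place of $t$. As a consequence, \emph{every semisimple class of $\bG/\spa z$ contains a point fixed by its stabilizer in $\Aut(\FF)$}. If its preimage consists of two classes we take the image of the point just built, and otherwise the image of the point of $\cS_1$.

\emph{The case $z\cC=\cC$.} Let $K$ be the fixed field of the stabilizer of $\cC$ in $\Aut(\FF)$. It is enough to find $x\in\bG(K)$ with $txt\inv=zx$ and with semisimple part in $\cC$.

Let $\bG=\Symp_{2l}$. The class $\cC$ is determined by its characteristic polynomial $X^lf(X+X\inv)$, where $f\in K[Y]$ is monic. Since $\cC=-\cC$, we can write $f=Y^ef_1$ with $f_1$ even and $f_1(0)\neq0$. On $K[Y]/(f_1)$ let $\beta(u,v)$ be the coefficient of $Y^{\deg f_1-1}$ in the remainder of $Yuv$. This symmetric form is non-degenerate because $Y$ is invertible. Multiplication by $Y$ is a self-adjoint operator $M$, and $Y\mapsto-Y$ is an isometric involution $\epsilon$ anticommuting with $M$. Add an orthogonal non-degenerate space of dimension $e$ with $M=0$ and $\epsilon=1$. We obtain a space $U$ on which $M$ has characteristic polynomial $f$.

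Give $U\oplus U$ the symplectic form $\beta(u,v')-\beta(v,u')$, and put
$$x(u,v)=(Mu-v,\,u),\qquad\tau(u,v)=(\epsilon u,\,-\epsilon v).$$
Then $x$ is symplectic with characteristic polynomial $\det(X^2-XM+1)=X^lf(X+X\inv)$, and $\tau x\tau\inv=-x$. The involution $\tau$ multiplies the form by $-1$, so its eigenspaces are complementary Lagrangian subspaces. In a symplectic $K$-basis adapted to them $i\tau$ becomes $t$, and we are done.

Let $\bG=\Spin_{2l+1}$. The class $\cC$ is the full preimage of a class of $\SO_{2l+1}$ with disconnected centralizers, which must have the eigenvalue $-1$. Its eigenvalues are therefore $1$, $-1$ and the negatives of those of a semisimple class of $\SO_{2l-1}$. By the statement in italics, applied to $\Spin_{2l-1}$, the latter class has a $K$-point $y$.

Write the natural module as $P\perp P^\perp$, where $P$ is the hyperbolic plane with weights $\pm\alpha$. Put $\bar x=\rho\perp(-y)$ for a $K$-rational reflection $\rho$ of $P$. Since $P$ represents every element of $K^\times$, we can choose $\rho$ so that $\bar x$ has trivial spinor norm. Then $\bar x$ lifts to some $x\in\bG(K)\cap\cC$. This element inverts the cocharacter $\alpha^\vee$, so $xtx\inv=t\inv=zt$, that is $txt\inv=zx$.
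\end{proof}

\begin{prop}\label{flat}
Let $\bG$ be simple and simply connected. There are an $\Aut(\FF)$-stable transversal $\cS$ of $\bG$, a finite subgroup $D\geq\Z(\bG)$ of the maximal torus, and a homomorphism $\delta\colon D\to\Z(\bG)$ with kernel $\Z(\bG)$, such that $t\cS t\inv=\delta(t)\cS$ for $t\in D$ and
\begin{itemize}
\item[$(\flat)$] if $z\in\Z(\bG)$ and $z^m=1$, then some $t\in D$ satisfies $\delta(t)=z$ and $t^m=z^{m(m-1)/2}$.
\end{itemize}
In type $\mathsf D_4$ these data are preserved by triality.
\end{prop}

\begin{proof}
As $\binom{jm}2\equiv j\binom m2\pmod m$, it suffices to check $(\flat)$ when $m>1$ is the order of $z$. In types $\mathsf B$ and $\mathsf C$ we use Lemma~\ref{BC}, with $D=\spa t$ and $\delta(u)=u^2$. In the other types we take $\cS_1$, $\delta_1$ and $D=\delta_1\inv(\Z(\bG))$. There $\delta_1(t)=z$ implies $c^j(t)=z^{-j}t$ for all $j$.

In $\SL_n$ take $t(\xi)$ with $\xi^2=z$. If $m$ is odd we choose $\xi\in\spa z$, so $t(\xi)^m=1$. If $m$ is even then so is $n$, and $t(\xi)^m=t(-1)=-1=z^{m(m-1)/2}$.

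In type $\mathsf E_7$, and in type $\mathsf D_l$ with $l$ even, we have $m=2$ and an odd power of $c$ is the inversion. Hence $t^2=z$.

In type $\mathsf E_6$ we have $m=3$. The element $c$ has order $12$ and no eigenvalue $1$, so $1=\prod_{j=0}^{11}c^j(t)=z^{-66}t^{12}=t^{12}$. Thus $t^4$ is as required.

In type $\mathsf D_l$ with $l$ odd, let $z$ have order $4$. Its image in $\SO_{2l}$ is $-1$, so by \eqref{typeD} the image of $t^2$ has coordinates $(1,\dots,1,-1)$. The lifts of this element to $\Spin_{2l}$ have square $z^2$. So $t^4=z^2$. This gives $(\flat)$ for $z$ with the element $t$, and for $z^2$ with the element $t^2$.

The remaining types have trivial centre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
(a) Let $\bG_j$ be the simple factors of $\Hsc$. The stabilizer of $\bG_j$ in $\Gamma$ has odd order, so it acts on $\bG_j$ trivially or by triality. Hence we can choose data $(\cS^{(j)},D^{(j)},\delta^{(j)})$ as in Proposition~\ref{flat} that are permuted by $\Gamma$. Then $\cS=\prod_j\cS^{(j)}\times\bR$ is an $E$-stable transversal of $\bH_0$.

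Since $Z\cap\bR=1$, the projection to $\Hsc$ is injective on $Z$. Let $D^*$ be the group of those $t=((t_j)_j,r)\in\prod_jD^{(j)}\times\bR$ for which $(\delta^{(j)}(t_j))_j$ is the projection of an element of $Z$. Call this element $\delta(t)$. The homomorphism $\delta\colon D^*\to Z$ is $E$-equivariant and trivial on $Z$. We have $t\cS t\inv=\delta(t)\cS$ because $\bR\cS=\cS$.

We claim that $D^*/Z\to Z$ has a $\Gamma$-equivariant homomorphic section. Let $z\in Z$ have order $m$. By $(\flat)$ in each factor and the divisibility of $\bR$, there is $t\in D^*$ with $\delta(t)=z$ and $t^m=z^{m(m-1)/2}\in Z$. Applying this to generators of a cyclic decomposition of $Z$ gives a homomorphic section. On the Sylow $2$-subgroup of $Z$ we make it equivariant by averaging over $\Gamma$.

For the odd part, $(\flat)$ gives a homomorphic section of each $\delta^{(j)}$ over the odd part of $\Z(\bG_j)$. This odd part is trivial in type $\mathsf D_4$, so the sections can be chosen to be permuted by $\Gamma$. Their product, with component $1$ in $\bR$, is an equivariant section over the odd part of $Z$. The claim follows.

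Let $D/Z$ be the image of the section. Then $D$ is finite and $\Gamma$-stable, hence $E$-stable, and Lemma~\ref{crit} applies with $\gamma=1$ and $E_1=E$.

(b) Let an involution $\gamma\in\Gamma$ act on $\GL_2$ by the pinned automorphism $g\mapsto g/\det g$, and put $s_1=\diag(1,-1)$. The elements of $\GL_2\gamma$ centralizing $s_1$ are the $n\gamma$ with $n$ antidiagonal, and $(n\gamma)^2=-1$ for all of them. Let $\bH\cong\GL_2^{|\Gamma|/2}$ carry the action of $\Gamma$ induced from this action of $\spa\gamma$. Let $s$ be $s_1$ in the original factor and $1$ in the others. Then $\Cent_{\bH\Gamma}(s)$ lies in $\bH\spa\gamma$ and has two components. Projecting to $\GL_2\spa\gamma$ shows that the outer one contains no involution.
\end{proof}

\begin{rem}\label{open}
The complements of Lemmas~\ref{crit} and~\ref{weyl} contain every field automorphism that fixes the chosen class representative and the conjugating element. So in Theorems~\ref{ThA} and~\ref{ThB}(a) the group $\check B$ contains the pointwise stabilizer in $\Aut(\FF)$ of a finite subset of $\FF$.
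\end{rem}

\section{Proof of Theorem C and some corollaries}

\begin{lem}\label{torus}
Let $\bH$ be connected reductive.

\textup{(a)} Let $\sigma$ be an algebraic automorphism of order $m$, with $p\nmid m$. Then $\bH^\sigma=(\bH^\sigma)^\circ\,\bT_1^\sigma$ for some $\sigma$-stable maximal torus $\bT_1$. The component groups of $\bT_1^\sigma$ and $\bH^\sigma$ are abelian of exponent dividing $m$.

\textup{(b)} Let a finite abelian group $P$ with $p\nmid|P|$ act on $\bH$ by algebraic automorphisms. Then $(\bH^P)^\circ$ is reductive, and every prime dividing $|\bH^P/(\bH^P)^\circ|$ divides $|P|$.
\end{lem}

\begin{proof}
(a) On $\Hsc$ the automorphism $\sigma$ is conjugation by a semisimple element $x\in\Hsc\gamma$, with $\gamma$ pinned of order dividing $m$. After conjugating $\sigma$ we may assume $x\in\cS_\gamma$. Let $h=\pi(g,r)\in\bH^\sigma$. Then $gxg\inv=zx$ for some $z\in\Z(\Hsc)$, and we write $z=\delta_\gamma(t)$. By Proposition~\ref{section} the element $z\inv txt\inv=(tg\inv)x(tg\inv)\inv$ lies in $\cS_\gamma$, so it equals $x$. Hence $gt\inv$ belongs to the connected group $\Hsc^\sigma$. This shows that $\bH^\sigma=(\bH^\sigma)^\circ Y$ with $Y=\bT\cap\bH^\sigma$.

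The connected reductive group $\Cent^\circ_\bH(Y)$ is $\sigma$-stable, contains $\bT$, and has $Y$ in its centre. It has a $\sigma$-stable maximal torus $\bT_1$, which contains $Y$. For $u\in\bT_1^\sigma$ the power $u^m$ lies in the image of the norm map $v\mapsto v\sigma(v)\cdots\sigma^{m-1}(v)$ of $\bT_1$, a connected subgroup of $\bT_1^\sigma$.

(b) For cyclic $P=\spa\sigma$ use (a) and the equality $(\bH^\sigma)^\circ=\pi(\Hsc^\sigma\times(\bR^\sigma)^\circ)$. In general write $P=\spa\sigma\times P'$ and apply induction to the action of $P'$ on $(\bH^\sigma)^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThC}]
Clearly (i) implies (ii).

\emph{\textup{(iii)} implies \textup{(i)}.} Put $e=m/d$ and write $\sigma=\sigma_1\sigma_2$, with powers of $\sigma$ of orders $d$ and $e$. Then $\sigma_2$ is inner. Let $\bC=(\bH^\sigma)^\circ$. By Lemma~\ref{torus}(a) we have
$$\bH^\sigma/\bC=A_1\times A_2,\qquad\bT_1^\sigma=(\bT_1^\sigma)^\circ\times Y_1\times Y_2,$$
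where $Y_i$ maps onto $A_i$, and the finite abelian groups $Y_1$, $Y_2$ have exponents dividing $d$, $e$ respectively. As $d$ is squarefree, some subgroup $P\leq Y_1$ maps isomorphically onto $A_1$.

Let $P_1=P\times\spa{\sigma_1}$ act on $\bH$, with $P$ acting by conjugation, and put $\bL=(\bH^{P_1})^\circ$. Since $|P_1|$ is prime to $e$, Lemma~\ref{torus}(b) gives $Y_2\leq\bL$. For the same reason $\sigma_2$, seen as a $P_1$-fixed element of $\bH/\Z(\bH)$, lies in the identity component of $(\bH/\Z(\bH))^{P_1}$. That component is the image of $\bL$, because the derived group of $\bH$ maps onto $\bH/\Z(\bH)$ with finite kernel. So $\sigma_2$ is conjugation by some $g\in\bL$, which is semisimple since $g^e$ is central.

By Theorem~\ref{ThB}(a), or by \cite{DM}, we have $\Cent_\bL(g)=\Cent^\circ_\bL(g)\rtimes Q$ for some $Q$. The group $Q$ lies in $\bH^\sigma$ and commutes with $P$. Its exponent divides $e$ by Lemma~\ref{torus}(a). It maps onto $A_2$, since $Y_2\leq\Cent_\bL(g)$ and $\Cent_\bL^\circ(g)\leq\bC$. Finally $Q\cap\bC$ lies in $\bC^P$, whose component group has order prime to $e$. Hence $Q\cap\bC\leq(\bC^P)^\circ\leq\Cent_\bL^\circ(g)$, and $Q\cap\bC=1$. So $P\times Q$ is a complement to $\bC$.

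\emph{\textup{(ii)} implies \textup{(iii)}.} If (iii) fails, there is a prime $\ell$ with $\ell\mid d$ and $\ell^2\mid m$. We first treat $(m,d)=(\ell^2,\ell)$. Put $n=\ell^3$, and let $u,\zeta\in\FF^\times$ have orders $n$ and $\ell$. Let $s\in\SL_n$ be diagonal, with each power of $\zeta$ occurring $\ell^2$ times. Set
$$Z=\{(z_1,\dots,z_\ell)\in\Z(\SL_n)^\ell\mid(z_1\cdots z_\ell)^\ell=1\},\qquad\bH=(\SL_n)^\ell/Z,$$
$$\sigma(g_1,\dots,g_\ell)=(g_2,\dots,g_\ell,\,sg_1s\inv).$$
On $\bH$ the automorphism $\sigma$ has order $\ell^2$ and outer order $\ell$. By \eqref{conn} the group $\bC=(\bH^\sigma)^\circ$ consists of the $(g,\dots,g)Z$ with $g\in\Cent_{\SL_n}(s)$. The elements
$$h_g=(ug,g,\dots,g)Z,\qquad\text{where }g\in\SL_n\text{ and }sgs\inv=\zeta g,$$
form one coset of $\bC$. They are $\sigma$-fixed because $(u\inv,1,\dots,1,\zeta u)\in Z$. Moreover $h_g^\ell=(ug^\ell,\dots,ug^\ell)Z\in\bC$.

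A complement to $\bC$ would thus contain some $h_g$ with $h_g^\ell=1$. Then $g^\ell$ is a scalar $\xi$ with $(u\xi)^{\ell^2}=1$. But $g$ permutes the eigenspaces of $s$ cyclically, so its characteristic polynomial is $(X^\ell-\xi)^{\ell^2}$ and $1=\det g=\xi^{\ell^2}$. We get $u^{\ell^2}=1$, a contradiction.

For general $(m,d)$, take the direct product of this example with $(\SL_2)^d$, cyclically permuted, and with $\SL_2$, carrying an inner automorphism of order $m$. The product automorphism has order $m$ and outer order $d$. The two new factors have connected fixed points, so a complement would project onto a complement in the example above.
\end{proof}

We return to the finite groups that motivate \cite{CS}. For adjoint type $\mathsf D$ and $s\in\bH$ the next statement contains their Theorem A. The use of Lang's theorem follows their argument.

\begin{cor}\label{frob}
Let $\bH$, $E$, $s$ be as in Theorem~\ref{ThA} or Theorem~\ref{ThB}\textup{(a)}. Let $F_0\in E$ be a Steinberg endomorphism commuting with $s$. Then $\Cent_\bH(s)=\Cent^\circ_\bH(s)\rtimes\check A$ for an $F_0$-stable group $\check A$ with the following property. If $F=F_0^k$ with $k\geq1$, if $\sigma'\in\Cent_E(F_0)$, and if $\sigma'(s)$ is $\bH^F$-conjugate to $s$, then some $\sigma\in\bH^F\sigma'\cap\Cent_{\bH E}(s)$ satisfies $\sigma(\check A)=\check A$ and $[F_0,\sigma]\in\check A$.
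\end{cor}

\begin{proof}
Put $\bC=\Cent^\circ_\bH(s)$. Let $B=\check B$ if $s\in\bH$, and $B=\spa s\check B$ otherwise. Then $\Cent_{\bH E}(s)=\bC B$ and $[B,B]\leq\check B$, and $B$ normalizes $\check A=\check B\cap\bH$. Choose $v\in\bC$ with $vF_0\in B$. By the Lang--Steinberg theorem $v=g\inv F_0(g)$ with $g\in\bC$, so $g\inv F_0g\in B$. Replacing $\check B$ by $g\check Bg\inv$, we may assume $F_0\in B$. Then $\check A$ is $F_0$-stable.

Let $h\in\bH^F$ be such that $h\sigma'$ centralizes $s$. Write $h\sigma'=w\sigma$ with $w\in\bC$ and $\sigma\in B$. As $h\sigma'$ commutes with $F$, we get $[F,\sigma]\in\bC\cap\check B=1$. So $w\in\bH^F$ and $\sigma\in\bH^F\sigma'$. Finally $[F_0,\sigma]\in\check B\cap\bH=\check A$.
\end{proof}

\begin{cor}
Let $S=\mathrm O^{p'}(\bH^F)$ be a finite simple group of Lie type, with $\bH$ simple adjoint over $\overline{\FF}_p$. For every semisimple $s\in\bH^F$, the group $\Cent_{\Aut(S)}(s)$ splits over $\Cent^\circ_\bH(s)^F$.
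\end{cor}

\begin{proof}
Let $E_1\leq E$ be generated by the graph automorphisms and the $p$-th power map. We may assume $F\in E_1$, and then $\Aut(S)=\Cent_{\bH E_1}(F)/\spa F$ by \cite[\S2.5]{GLS}. As in the previous proof we arrange that $F\in\check B$. Then $(\check B\cap\Cent_{\bH E_1}(F))/\spa F$ is a complement.
\end{proof}

Lastly we determine the perfect fields that behave like finite fields in this respect.

\begin{cor}
For a perfect field $K$ with algebraic closure $\FF$, the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] Every finite extension of $K$ has trivial Brauer group.
\item[\textup{(ii)}] For every finite extension $L/K$, every absolutely simple $L$-group $\bH$ and every semisimple $s\in\bH(L)$, the group $\Cent_\bH^\circ(s)$ has a $\Gal(\FF/L)$-stable complement in $\Cent_\bH(s)$.
\end{itemize}
\end{cor}

\begin{proof}
Assume (i). Then $H^1(L,\bG)$ is trivial for every connected linear $L$-group $\bG$ \cite[1.9]{St1}. In particular $\bH$ is quasi-split, so the Galois group acts through a homomorphism $\epsilon\colon\Gal(\FF/L)\to\Cent_E(s)$. For each $\tau$ let $v_\tau\in\Cent^\circ_\bH(s)$ be the element with $v_\tau\epsilon(\tau)\in\check B$. Then $(v_\tau)$ is a cocycle, and it is continuous by Remark~\ref{open}. Hence $v_\tau\epsilon(\tau)=g\inv\epsilon(\tau)g$ for some $g\in\Cent^\circ_\bH(s)$ and all $\tau$. The complement $g\check Ag\inv$ is Galois stable.

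Assume that (i) fails. Some finite extension carries a Brauer class of prime order $\ell$, and $\ell\neq p$ since $K$ is perfect. After an extension of degree prime to $\ell$, the field contains a root of unity $\zeta$ of order $\ell$, and the class is split by a tower of cyclic extensions of degree $\ell$. The last field $L$ of the tower that does not split it carries a division symbol algebra $\cD=(a,b)$ of degree $\ell$.

If $\ell=2$, let $\bH$ be the projective unitary group of the hermitian form $\langle1,-1\rangle\perp\langle1,-b\rangle$ over $L(\sqrt a)$, and let $s$ be the class of $\diag(1,1,-1,-1)$. Its centralizer has two components. An $L$-point of the outer one would be a similitude exchanging the two planes. This is impossible, as only the first plane is isotropic. So there is no stable complement.

If $\ell$ is odd, let $y\in\cD$ be the standard generator with $y^\ell=a$. Let $\bH=\PGL_2(\cD)$, and let $s$ be the class of $x=\diag(y,y\inv)$. Over $\FF$ the elements $x$ and $\zeta x$ are conjugate, so $\zeta$ defines a Galois-fixed element of order $\ell$ of the component group. A stable complement would give $g\in\GL_2(\cD)$ with $gxg\inv=\zeta x$ and $g^\ell=\beta\in L^\times$. This $g$ commutes with $x^\ell=\diag(a,a\inv)$, and $a\neq\pm1$ since $a$ is not an $\ell$-th power in $L$. So $g$ is diagonal. Its two entries present $\cD$ both as $(a,\beta)$ and as $(a\inv,\beta)$. The class of $\cD$ is then its own inverse, although its order is the odd prime $\ell$. This contradiction shows that (ii) fails.
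\end{proof}

\end{document}
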